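\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Ra{\mathbb R}
\newcommand\Qa{\mathbb Q}
\newcommand\Za{\mathbb Z}
\newcommand\inv{^{-1}}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fa{\mathfrak a}
\newcommand\fB{\mathfrak B}
\newcommand\fM{\mathfrak M}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Local rigidity for cocycles over arbitrary actions]
{Local rigidity for cocycles over arbitrary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
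Fisher and Margulis proved that constant cocycles of higher rank semisimple
groups and their lattices are rigid under uniformly small perturbations,
provided the action preserves a probability measure. We prove this for every
action on every set, with a linear bound on the conjugacy. We also show that
the groups with this property are exactly those with no factor of rank one.

For ergodic measure preserving actions we weaken the other hypothesis: the
perturbation need only be small in measure. To do so we remove the
integrability assumption from the cocycle superrigidity theorem. We give
applications to $C^0$ perturbations of homogeneous actions and to actions on
nilmanifolds.
\end{abstract}

\maketitle

\section{{\bf Introduction}}
\label{sec:intro}

Let $G$ be a finite product of groups $\mathbb G_i(k_i)$, where $k_i$ is a
local field of characteristic zero and $\mathbb G_i$ is a connected, simply
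connected, semisimple $k_i$-group. An Archimedean factor may be replaced by
its universal cover. Except in Theorem \ref{thm:rankone} and its proof,
every simple factor has $k_i$-rank at least two. Let $\Gamma<G$ be a
lattice, let $D$ be $G$ or $\Gamma$, and let $Q\ni1$ be a compact symmetric
generating set of $D$. Let $L<GL(W)$ be the group of $k$-points of an
algebraic group over a local field $k$ of characteristic zero, and fix a
norm on $\End(W)$.

We fix a continuous homomorphism $\pi_0:D\to L$. By Margulis' superrigidity
theorems, $\pi_0=\pi_0^E\pi_0^K$, where $\pi_0^E$ extends continuously to
$G$ and $\pi_0^K$ has bounded image commuting with $\pi_0^E(G)$. When $D=G$,
$\pi_0^K$ is trivial. We write $Z=Z_L(\pi_0^E(G))$.

The main theorem of Fisher and Margulis \cite[Theorems 1.1 and 1.2]{FM}
concerns a cocycle which is uniformly close to $\pi_0$, over an action which
preserves a probability measure. It says that a small conjugacy takes this
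cocycle to the product of $\pi_0^E$ and a $Z$-valued cocycle. The measure is
central to their proof, which begins with cocycle superrigidity. Since $D$ is
not amenable, the existence of such a measure is a serious restriction. Our
main result removes it.

\begin{theorem}
\label{thm:main}
There are $\delta,C>0$, depending only on $D,Q,L$ and $\pi_0$, with the
following property. Let $D$ act on a set $S$, and let
$\alpha:D\times S\to L$ be a cocycle with
$$\varepsilon:=\sup_{q\in Q,\,x\in S}\|\alpha(q,x)-\pi_0(q)\|\leq\delta.$$
Then there are a map $\phi:S\to L$ and a cocycle $z:D\times S\to Z$ such that
\begin{enumerate}
\item $\alpha(d,x)=\phi(dx)\inv\pi_0^E(d)z(d,x)\phi(x)$;
\item $\|\phi(x)-1\|\leq C\varepsilon$ for all $x$;
\item $\|z(q,x)-\pi_0^K(q)\|\leq C\varepsilon$ for all $q\in Q$ and all $x$;
\item if $(\phi',z')$ also satisfies $(1)$ and $\sup\|\phi'-1\|\leq\delta$,
then $\phi'(x)\in Z\phi(x)$ for all $x$.
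\end{enumerate}
If the action and $\alpha$ are measurable, or continuous, then so are $\phi$
and $z$. If $D$ acts by Lipschitz maps of a metric space and each
$\alpha(d,\cdot)$ is H\"older, then $\phi$ is H\"older. The theorem also
holds almost everywhere, with essential suprema, for measurable cocycles over
actions with a quasi-invariant measure.
\end{theorem}

\noindent{\bf Remark:} In \cite{FM} it is also shown that $z$ is
cohomologous to a compact valued cocycle. Given an invariant probability
measure, this follows from $(3)$ and \cite[Theorem 5.4]{FM}. Without one it
is false: take $\pi_0$ trivial and let $\alpha$ be a small power of the
Radon--Nikodym cocycle of $SL_3(\Ra)$ on the projective plane.

\smallskip
If instead we keep the measure, we can replace uniform closeness by closeness
in measure. The perturbation may then be arbitrary on a small set.

\begin{theorem}
\label{thm:measure}
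For every $\eta>0$ there is $\delta>0$, depending only on $\eta,D,Q,L$ and
$\pi_0$, with the following property. Let $D$ act ergodically on a standard
probability space $(S,\mu)$, preserving $\mu$. Let $\alpha:D\times S\to L$
be a Borel cocycle with
$$\mu\{x:\|\alpha(q,x)-\pi_0(q)\|>\delta\}\leq\delta\qquad\text{for all }q\in Q.$$
Then there are a measurable $\phi:S\to L$ and a cocycle $z:D\times S\to Z$
such that
\begin{enumerate}
\item $\alpha(d,x)=\phi(dx)\inv\pi_0^E(d)z(d,x)\phi(x)$ almost everywhere;
\item $\mu\{x:\|\phi(x)-1\|>\eta\}\leq\eta$;
\item $\mu\{x:\|z(q,x)-\pi_0^K(q)\|>\eta\}\leq\eta$ for all $q\in Q$;
\item $z$ is cohomologous in $Z$ to a cocycle into a compact subgroup which
lies in the $\eta$-neighborhood of $\pi_0^K(D)$.
\end{enumerate}
\end{theorem}

Ergodicity is needed here, since $\alpha$ is unconstrained on an invariant
set of measure $\delta$. The two improvements cannot be combined. To see
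this, let $\Gamma=SL_3(\Za)<L=SL_3(\Ra)$ act on
$\Gamma/\langle\gamma_0\rangle$, where $\gamma_0$ has infinite order, and
give this set a probability measure of full support. A small change in the
eigenvalues of $\gamma_0$ induces a cocycle which is close in measure to the
inclusion, but is not cohomologous to it.

The class of groups in Theorem \ref{thm:main} cannot be enlarged.

\begin{theorem}
\label{thm:rankone}
Drop the rank assumption, and suppose that $G$ has no compact factor and has
a simple factor of rank one. Let $D$ be $G$ or any lattice in $G$. Then there
are $L$ and a continuous homomorphism $\pi_0:G\to L$ such that some
arbitrarily small uniform perturbations of $\pi_0|_D$ admit no bounded $\phi$
satisfying $(1)$ of Theorem \ref{thm:main}.
\end{theorem}

\noindent{\bf Remark:} This includes $Sp(n,1)$ and $F_4^{-20}$, which have
property T and satisfy a cocycle superrigidity theorem \cite{FH1}.
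Characteristic zero is also necessary, even when $S$ is a point. The field
automorphisms $t\mapsto t+t^n$ give automorphisms of $SL_3(\mathbb F_q((t)))$
which converge to the identity and are not inner.

\smallskip
A cocycle which is close to $\pi_0$ in measure need not satisfy any
integrability condition. The cocycle superrigidity theorem, in the general
form given to Zimmer's theorem in \cite[Theorems 1.4 and 1.5]{FM}, assumes
that $\log^+\|\alpha\|$ is integrable. This is the form in current use, see
for example \cite[Theorem 2.7]{LM}. For Theorem \ref{thm:measure} we show
that the assumption can be deleted.

\begin{theorem}
\label{thm:super}
Let $D$ act ergodically on a standard probability space $(S,\mu)$, preserving
$\mu$. Every Borel cocycle $\alpha:D\times S\to L$ is cohomologous to a
cocycle $\pi(d)c(d,x)$, where $\pi:G\to L$ is a continuous homomorphism and
$c$ takes values in a compact subgroup centralizing $\pi(G)$.
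\end{theorem}

Without integrability this was known when the algebraic hull is reductive
\cite{Z}, \cite[Theorem 3.16]{FM}.

Theorem \ref{thm:main} does not use cocycle superrigidity. It rests on the
following vanishing theorem. We say that a representation
$\sigma:\Gamma\to GL(V)$, with $\dim V<\infty$, has {\em no bounded part} if
$\sigma^E(G)$ fixes no non-zero vector. This holds whenever $0$ is the only
vector with bounded orbit.

\begin{theorem}
\label{thm:vanishing}
Let $k=\Ra$ or $\Qa_p$, and let $V$ be a representation of $\Gamma$ over $k$
with no bounded part. Then $H^1(\Gamma,\fB\otimes V)=0$ for every isometric
linear representation of $\Gamma$ on a Banach space $\fB$ over $k$.
\end{theorem}

For Hilbert spaces $\fB$, vanishing theorems of this kind are due to Fisher
and Hitchman \cite{FH2}. The cases we need are $\ell^\infty(\Gamma)$ and
spaces of continuous functions, where there is no convexity to use.

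We give two applications. The first is the case of left translations in
\cite[Theorem 1.8]{FM}, with $C^0$ perturbations in place of $C^1$
perturbations.

\begin{corollary}
\label{cor:C0}
Let $H$ be the identity component of a real algebraic group $L$, let
$\Lambda<H$ be a cocompact lattice, and let $D$ act on $H/\Lambda$ by left
translations through $\pi_0:D\to H$. Let $\rho'$ be an action by
homeomorphisms which is sufficiently $C^0$ close to this one. Then there are
a continuous $f:H/\Lambda\to H/\Lambda$ close to the identity, and a
$Z$-valued cocycle $z$ over $\rho'$ close to $\pi_0^K$, such that
$$f(\rho'(d)x)=\pi_0^E(d)z(d,x)f(x).$$
In particular, if $Z$ is discrete, then $f$ is a semiconjugacy.
\end{corollary}

\begin{corollary}
\label{cor:nil}
Let $\Gamma$ act by homeomorphisms on a compact nilmanifold $N/\Lambda$.
Assume that the action lifts to $N$, with linear data
$\rho:\Gamma\to\Aut(N)$, and that the representation of $\Gamma$ on the Lie
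algebra of $N$ has no bounded part. Then there is a continuous map
$h:N/\Lambda\to N/\Lambda$, homotopic to the identity, with
$h(\gamma x)=\rho(\gamma)h(x)$ for all $\gamma\in\Gamma$.
\end{corollary}

Brown, Rodriguez Hertz and Wang \cite{BRW} obtained such a semiconjugacy,
without an invariant measure, when some $\rho(\gamma)$ is hyperbolic.
Corollary \ref{cor:nil} also covers, for example, the adjoint action of
$SL_n(\Za)$, $n\geq3$, on $\mathfrak{sl}_n(\Ra)/\mathfrak{sl}_n(\Za)$, in
which no element is hyperbolic. Related results which assume an invariant
measure are in \cite{MQ,FW,Sch,Lee}. For $C^0$ perturbations of boundary
actions see \cite{CINS}.

Several of our arguments have predecessors. In the proof of Theorem
\ref{thm:vanishing} we solve a cohomological equation over a split torus and
then use elements in the kernels of roots, as is done in \cite{BRW}. The new
point is the treatment of zero weights and of weights proportional to roots.
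That vanishing of $H^1$ should give local rigidity goes back to Weil, see
also \cite{St}, and we use rescaled limits in the spirit of \cite{FM2}. Our
use of property T for Theorem \ref{thm:super} was suggested by the known
local rigidity of cocycles with discrete target, see \cite{Fur}.

Section \ref{sec:prelim} fixes notation and records the results that we
quote. Section \ref{sec:super} proves Theorem \ref{thm:super}, and section
\ref{sec:vanishing}, which is independent of it, proves Theorem
\ref{thm:vanishing}. The two local rigidity theorems are proved in section
\ref{sec:local}. Section \ref{sec:rankone} contains the examples in rank one,
and section \ref{sec:applications} the applications.

\section{{\bf Preliminaries}}
\label{sec:prelim}

\subsection{\bf The groups $G$ and $\Gamma$}

By restriction of scalars we assume that $k$ and each $k_i$ is $\Ra$ or some
$\Qa_p$. Choose a maximal split torus in each simple factor of $G$. In a real
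factor take the exponential of its Lie algebra. In a factor over $\Qa_p$ take
the group of values at $p$ of its cocharacters. Let $A<G$ be the product of
these groups. We call $a\in A$ {\em nondegenerate} if its component in every
simple factor is non-trivial.

We use the following standard facts, see \cite[Chapters I--III and IX]{M}
and \cite[Section 3]{FM}. The first two require only that $G$ has no compact
factor.

\begin{enumerate}
\item[(G1)] Continuous finite dimensional representations of $G$ over $k$
come from rational representations of the factors defined over $k$. They are
completely reducible, and there are finitely many isomorphism classes in each
dimension. The group $A$ acts diagonalizably, with positive eigenvalues if
$k=\Ra$ and with powers of $p$ as eigenvalues if $k=\Qa_p$.

\item[(G2)] The root subgroups generate $G$. If $a$ is nondegenerate, then
$G$ is generated by the conjugates of $a$. It is also generated by the
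elements $u$ with $a^nua^{-n}\to1$ as $n\to+\infty$ or as $n\to-\infty$.

\item[(G3)] $G$ and $\Gamma$ have property T. The image of a finite
dimensional representation $V$ of $\Gamma$ over $k$ has semisimple Zariski
closure. Hence $V$ is completely reducible and $H^1(\Gamma,V)=0$.

\item[(G4)] There is a Borel fundamental domain $X$ for $G/\Gamma$ with the
following two properties. For every representation $\sigma$ of $G$, the
function $\log^+\|\sigma(x)\inv\|$ is integrable on $X$. For every $h\in G$,
if we write $h\inv x=x'\gamma$ with $x'\in X$ and $\gamma\in\Gamma$, then the
word length $|\gamma|$ is an integrable function of $x\in X$. This is proved
in \cite[Section 3.7]{FM}, using \cite{LMR}.

\item[(G5)] $G$ contains a cocompact lattice \cite{BH}.
\end{enumerate}

We note one consequence of (G1) and (G2).
\begin{enumerate}
\item[(G6)] If $V^G=0$ and $a$ is nondegenerate, then the eigenvectors of $a$
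whose eigenvalues have absolute value greater than $1$ generate $V$ as a
$G$-module.
\end{enumerate}
Indeed, on a complement to the submodule that they generate, $a$ has
determinant $1$ and no such eigenvalue. So $a$, and hence $G$, acts trivially
there.

\subsection{\bf Cocycles}

A cocycle satisfies $\alpha(d_1d_2,x)=\alpha(d_1,d_2x)\alpha(d_2,x)$. If $L$
acts on a space $Y$, then $D$ acts on maps $\psi:S\to Y$ by
$(d\psi)(dx)=\alpha(d,x)\psi(x)$. We call these maps {\em sections}. For an
ergodic measure preserving action on a standard probability space we quote
three results.

\begin{enumerate}
\item[(S1)] The conclusion of Theorem \ref{thm:super} holds if $L$ is
reductive and is the algebraic hull of $\alpha$
\cite[Theorem 3.16 and the remark after it]{FM}.
\item[(S2)] The conclusion of Theorem \ref{thm:super} holds if $D=\Gamma$ and
$\log^+\|\alpha(\gamma,\cdot)\|\in L^1(S)$ for all $\gamma$
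\cite[Theorem 1.5]{FM}.
\item[(S3)] A cocycle of a group with property T into an amenable locally
compact group is cohomologous to a cocycle into a compact subgroup
\cite[Theorem 9.1.1]{Z}.
\end{enumerate}

\subsection{\bf Two lemmas on representations}

\begin{lemma}
\label{lem:contract}
Let $\sigma:\Gamma\to GL(V)$ have no bounded part, and let $r=\dim V$.
\begin{enumerate}
\item For each $\eta>0$ there are $d_1,\dots,d_r\in\Gamma$ and
$m_1,\dots,m_r\in\End(V)$ with $\sum m_j=1$ and
$\sum\|m_j\sigma(d_j)\|\leq\eta$.
\item Let $w$ be a measurable map from a probability space to $V$. If the
family $\{\sigma(\gamma)w\}_{\gamma\in\Gamma}$ is bounded in probability,
then $w=0$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sigma^K$ is bounded and commutes with $\sigma^E$, we may assume
$\sigma=\sigma^E$. Let $a$ be nondegenerate, and let $\xi\in V^*$ satisfy
$\xi\sigma(a)^{-n}\to0$. By Poincar\'e recurrence, for almost every $g\in G$
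we can write $a^{n_i}g=h_i\gamma_i$ with $n_i\to\infty$, $h_i$ bounded and
$\gamma_i\in\Gamma$. Then $\xi\sigma(g)\sigma(\gamma_i\inv)\to0$. By (G6),
the covectors $\xi\sigma(g)$ obtained in this way span $V^*$. Choose a basis
$\xi_j$ among them, with dual basis $e_j$, and put $m_j=\xi_j(\cdot)e_j$.
This proves $(1)$.

For $(2)$, write $w=\sum m_j\sigma(d_j)\sigma(d_j\inv)w$. This gives
$|w|\leq\eta\max_j|\sigma(d_j\inv)w|$. Since $r$ is fixed, we may let
$\eta\to0$.
\end{proof}

The next lemma is Furstenberg's form of the Borel density theorem \cite{Fu}.

\begin{lemma}
\label{lem:furstenberg}
Let $\sigma:D\to GL(V)$ be continuous. Any $\sigma(D)$-invariant probability
measure on $\mathbb P(V)$ is carried by the fixed points of $\sigma^E(G)$.
\end{lemma}

\begin{proof}
If $D=\Gamma$, average the measure over the closure of $\sigma^K(\Gamma)$ and
then over $G/\Gamma$. The set of fixed points is preserved by both $\sigma^K$
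and $\sigma^E$, so we may assume that the measure is $\sigma^E(G)$-invariant.
Let $a$ be nondegenerate. By (G1), $a^ny$ converges to a fixed point of $a$
for every $y\in\mathbb P(V)$. By recurrence, $a$ fixes the support pointwise.
The same is true of the conjugates of $a$, and these generate $G$.
\end{proof}

\section{{\bf Superrigidity for Cocycles}}
\label{sec:super}

In this section $(S,\mu)$ is an ergodic measure preserving standard
probability space. The main step is to show that property T makes an affine
cocycle integrable after a change of origin.

\subsection{\bf Property T and integrability}

In this subsection $\Gamma$ may be any discrete group with property T. Let
$Q\ni1$ be a finite symmetric generating set, $B_R$ the ball of radius $R$ in
the word metric, and $\nu^n$ the $n$-th convolution power of the uniform
measure on $Q$. For $q\in Q$ put $\nu_q^n=\delta_q*\nu^n-\nu^n$. A kernel
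$\Delta$ is {\em of negative type} if $\Delta(g,h)=\|b(g)-b(h)\|^2$ for a map
$b$ into a Hilbert space.

\begin{lemma}
\label{lem:finiteT}
For each $\theta>0$ there are integers $n<R$ and $\eta>0$ with the following
property. Let $\Delta$ be a kernel of negative type on $B_R$. Suppose that
$\Delta(1,q)\leq1$ for $q\in Q$, and that
$|\Delta(\gamma g,\gamma h)-\Delta(g,h)|\leq\eta$ whenever both terms are
defined. Then for all $q\in Q$,
\begin{equation}
\label{eq:energy}
-\sum_{g,h}\nu_q^n(g)\nu_q^n(h)\Delta(g,h)\leq\theta .
\end{equation}
\end{lemma}

\begin{proof}
First let $\Delta$ be left invariant and defined on all of $\Gamma$. Then we
may take $b(g)=g\cdot0$ for an affine isometric action, with linear part
$\pi$, and the left side of \eqref{eq:energy} is
$2\|\sum\nu_q^n(g)b(g)\|^2$. By property T there is a fixed point \cite{BHV}.
Let $o$ be the one nearest to $0$. Then $o$ is orthogonal to the
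$\pi$-invariant vectors, so $\|o\|\leq C$ and $\|\pi(\nu^n)o\|\leq C\rho^n$,
where $C$ and $\rho<1$ depend only on $\Gamma$ and $Q$. Since
$\sum\nu_q^n(g)b(g)=(1-\pi(q))\pi(\nu^n)o$, we can fix $n$ so that
\eqref{eq:energy} holds with $\theta/2$ for all such $\Delta$.

If no $R$ and $\eta$ worked for this $n$, take counterexamples with
$R\to\infty$ and $\eta\to0$. They are pointwise bounded, because
$\sqrt\Delta$ is a pseudometric and $\Delta(g,gq)\leq1+\eta$. A pointwise
limit contradicts the previous paragraph.
\end{proof}

\begin{proposition}
\label{prop:tails}
Let $V$ be a finite dimensional normed space over $k$. Let
$\alpha:\Gamma\times S\to\Aff(V)$ be a Borel cocycle whose linear part is
essentially bounded for each $\gamma$. Then there are a measurable section
$\psi:S\to V$ and constants $C,c>0$ such that, for all $q\in Q$ and $t\geq0$,
$$\mu\{\log|q\psi-\psi|>t\}\leq Ce^{-ct}.$$
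\end{proposition}

\begin{proof}
Put $\tau(\psi,t)=\max_{q\in Q}\mu\{\log|q\psi-\psi|>t\}$. We will find
$T,C_1,\varepsilon_0>0$ with the following property.

\smallskip
\noindent $(*)$ {\em If $\tau(\psi,t)\leq\varepsilon\leq\varepsilon_0$, then
there is $\psi'$ with $\mu\{\psi'\neq\psi\}\leq C_1\varepsilon$ and
$\tau(\psi',t+T)\leq\varepsilon/2$.}

\smallskip
This suffices. Start with any $\psi_0$, and choose $t_0$ with
$\tau(\psi_0,t_0)\leq\varepsilon_0$. Applying $(*)$ repeatedly gives sections
$\psi_j$ with $\tau(\psi_j,t_0+jT)\leq2^{-j}\varepsilon_0$. They stabilize
almost everywhere to a section $\psi$ with
$\mu\{\psi\neq\psi_j\}\leq2C_12^{-j}\varepsilon_0$. Hence
$\tau(\psi,t_0+jT)\leq(1+4C_1)2^{-j}\varepsilon_0$.

To prove $(*)$, we choose a scale at which the translates of $\psi$ fall into
clusters, and we move $\psi$ to the heaviest cluster. By property T and
ergodicity there is $C_0$ such that
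\begin{equation}
\label{eq:poincare}
\|f-\textstyle\int f\|_2^2\leq C_0\max_{q\in Q}\|f-f\circ q\inv\|_2^2
\qquad(f\in L^2(S)).
\end{equation}
Choose $\theta$ with $(6+384C_0)\theta\leq1/2$, and take $n,R,\eta$ from
Lemma \ref{lem:finiteT}. Choose $\lambda\geq\log2$ so that the linear part of
$\alpha(\gamma,x)$ has norm at most $e^\lambda$ for $\gamma\in B_{2R}$. The
cocycle identity gives the same bound for its inverse.

{\bf Step 1: Choosing a scale.} For $g,h\in B_R$ let
$\ell_{g,h}=\log|g\psi-h\psi|$. If $\gamma g,\gamma h\in B_R$, then
\begin{equation}
\label{eq:shift}
|\ell_{\gamma g,\gamma h}(\gamma x)-\ell_{g,h}(x)|\leq\lambda,
\end{equation}
unless both terms are $-\infty$. Sum along paths in the Cayley graph. This
gives $C_1=C_1(R,\lambda)$ and a set $E_0$ with
$\mu(E_0)\leq C_1\varepsilon$, outside which every $\ell_{g,h}$ is at most
$t+C_1$. We put $\varepsilon_0=1/(8C_1)$.

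Let $E(s)$ be the set of $x$ for which some $\ell_{g,h}(x)$ lies in
$[s-\lambda,s+\lambda]$. Consider $s=t+C_1+3\lambda i$ for $1\leq i\leq N$.
These $N$ sets $E(s)$ lie in $E_0$, and each point belongs to at most
$|B_R|^2$ of them. So for $N$ large, independently of $\psi,t$ and
$\varepsilon$, one of them, $E=E(s)$, satisfies
$$\mu(E)\leq\min(\eta/2,\theta)\,\varepsilon .$$
We put $T=C_1+3\lambda N$, so that $s\leq t+T$.

{\bf Step 2: Clusters.} For $x\notin E$ write $g\sim_xh$ if
$\ell_{g,h}(x)\leq s$. In that case $\ell_{g,h}(x)<s-\log2$, so $\sim_x$ is
an equivalence relation on $B_R$. For $x\in E$ declare all elements
equivalent. There is only one class when $x\notin E_0$. By \eqref{eq:shift},
\begin{equation}
\label{eq:equivariant}
g\sim_xh\iff\gamma g\sim_{\gamma x}\gamma h\qquad\text{if }x,\gamma x\notin E.
\end{equation}
Hence $\Delta(g,h)=\varepsilon\inv\mu\{x:g\not\sim_xh\}$ satisfies the
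hypotheses of Lemma \ref{lem:finiteT}. Let $J_q(x)=\sum_P\nu_q^n(P)^2$, where
$P$ runs over the classes of $\sim_x$. As $\nu_q^n$ has total mass zero,
\eqref{eq:energy} says that $\int J_q\leq\theta\varepsilon$.

Let $w(x)=\max_P\nu^n(P)$. If $x,q\inv x\notin E$, then
\eqref{eq:equivariant} shows that $w(q\inv x)$ is the largest
$\delta_q*\nu^n$-mass of a class of $\sim_x$. So
$|w(x)-w(q\inv x)|^2\leq J_q(x)$ for such $x$. Therefore
$\|w-w\circ q\inv\|_2^2\leq3\theta\varepsilon$. Since $w=1$ outside $E_0$, we
have $\int w\geq7/8$. Now \eqref{eq:poincare} and Chebyshev's inequality give
$$\mu\{w<3/4\}\leq192C_0\theta\varepsilon .$$

{\bf Step 3: The new section.} Order $B_n$ so that $1$ comes first. Let
$g(x)$ be the first element which lies in a class of $\nu^n$-mass $w(x)$, and
put $\psi'(x)=(g(x)\psi)(x)$. Then $\psi'=\psi$ outside $E_0$.

Fix $q$. Suppose that $x$ and $q\inv x$ both lie outside
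$E\cup\{w<3/4\}$, and that $J_q(x)<1/4$. The set of $x$ for which this fails
has measure at most $(2+384C_0+4)\theta\varepsilon\leq\varepsilon/2$. The
$\sim_x$-class of $g(x)$ has $\nu^n$-mass at least $3/4$, and so has
$\delta_q*\nu^n$-mass greater than $1/4$. By \eqref{eq:equivariant}, the
class of $qg(q\inv x)$ has $\delta_q*\nu^n$-mass at least $3/4$. The two
classes are therefore equal. This says that
$\log|\psi'(x)-(q\psi')(x)|\leq s$, and proves $(*)$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{thm:super}}

\begin{proposition}
\label{prop:section}
Let $\alpha:D\times S\to\Aff(V)$ be a Borel cocycle with linear part
$\pi(d)c(d,x)$. Here $\pi$ is a representation of $G$ with $V^G=0$, and $c$
takes values in a compact group commuting with $\pi(G)$. Then $\alpha$ has an
invariant measurable section $S\to V$.
\end{proposition}

\begin{proof}
First let $D=\Gamma$. Conjugating by the translations $\psi(x)$ from
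Proposition \ref{prop:tails} makes $\alpha$ integrable. So by (S2),
$$\alpha(\gamma,x)=\chi(\gamma x)\inv\pi'(\gamma)c'(\gamma,x)\chi(x)$$
in $\Aff(V)$, with $\pi'$ and $c'$ as in Theorem \ref{thm:super}. By complete
reducibility, the fixed points of $\pi'(G)$ form a non-empty affine subspace
$Y$, and $c'$ preserves $Y$.

Let $w_0$ be a vector parallel to $Y$, and let $w(x)$ be its image under the
linear part of $\chi(x)\inv$. Taking linear parts above gives
$$|\pi(\gamma)w(x)|\leq C\|\chi(\gamma x)\inv\|,$$
with $C$ independent of $\gamma$. Since $\mu$ is invariant, Lemma
\ref{lem:contract}$(2)$ shows that $w_0=0$. So $Y$ is a point, and
$x\mapsto\chi(x)\inv Y$ is an invariant section.

Now let $D=G$. As $G$ has no non-trivial finite dimensional unitary
representation, it is weakly mixing on $S$, and so ergodic on
$S\times G/\Gamma$. Thus $\Gamma$ is ergodic on $S$, and there is a
$\Gamma$-invariant section $\psi$. Put $\psi_y=g\psi$ for $y=g\Gamma$, and
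let $w(x,y,y')=\psi_y(x)-\psi_{y'}(x)$ on $S\times G/\Gamma\times G/\Gamma$.
Then
$$w(\gamma x,\gamma y,\gamma y')=\pi(\gamma)c(\gamma,x)w(x,y,y'),$$
so $w=0$ by Lemma \ref{lem:contract}$(2)$. Hence $\psi_y$ is the same section
for almost every $y$, and this section is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
We may assume that $L$ is the algebraic hull of $\alpha$. Let $L=F\ltimes U$
be a Levi decomposition. The projection of $\alpha$ to $F$ has hull $F$. By
(S1) we may assume that this projection is $\pi\cdot c$, with $c$ taking
values in a compact group $K<Z_F(\pi(G))$. Then $\pi(G)K$ is Zariski dense in
$F$. So $F$ preserves the space of $\pi(G)$-fixed vectors in $U/[U,U]$. Let
$V$ be the quotient by this space.

The group $L$ acts affinely on $V$, and $U$ acts transitively. By Proposition
\ref{prop:section} there is an invariant section, so $\alpha$ is cohomologous
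to a cocycle into the stabilizer of $0$. Since $L$ is the hull, $V=0$. Thus
$\pi(G)$ acts trivially on $U/[U,U]$. By complete reducibility and
nilpotence, it centralizes $U$.

We finish as in \cite[Section 3.6]{FM}. The map $\pi(d)\inv\alpha(d,x)$ is a
cocycle into the amenable group $K\ltimes U$, which centralizes $\pi(G)$.
Now apply (S3).
\end{proof}

\section{{\bf Cohomology with Banach Coefficients}}
\label{sec:vanishing}

In this section we prove Theorem \ref{thm:vanishing}.

{\bf Step 1: Reductions.} Let $V^E$ denote $V$ with the action $\sigma^E$.
Let $\Gamma$ act on $\End_G(V^E)$ by left multiplication by $\sigma^K$.
Evaluation $\End_G(V^E)\otimes V^E\to V$ is a surjection of $\Gamma$-modules,
and it splits by (G3). The space $\fB\otimes\End_G(V^E)$ has an equivalent
$\Gamma$-invariant norm. So we may assume that $V$ is a representation of
$G$, with $V^G=0$.

Since $\Gamma$ is finitely generated, a cocycle into $\fB^\Gamma\otimes V$
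takes values in a finite sum of copies of $V$. So
$H^1(\Gamma,\fB^\Gamma\otimes V)=0$ by (G3), and we may replace $\fB$ by
$\fB/\fB^\Gamma$. This quotient has no invariant vectors, as $\Gamma$ has
finite abelianization. Finally, any given cocycle takes values in
$\fB'\otimes V$ for a separable closed submodule $\fB'$. We therefore assume
that $\fB$ is separable and that $\fB^\Gamma=0$.

Put $Y=V^*$, and let $b:\Gamma\to\fB\otimes V=\Hom(Y,\fB)$ be a cocycle. The
cocycle identity gives $\|b(\gamma)\|\leq C^{|\gamma|}$. Let $\Gamma$ act on
$\fM=\fB\oplus Y$ by
$$\gamma(u,y)=(\gamma u+b(\gamma)(\gamma y),\gamma y).$$
The cocycle $b$ is a coboundary exactly when $\fM\to Y$ has an equivariant
linear section.

{\bf Step 2: Induction.} Let $\cM$ be the space of classes of measurable maps
$m:G\to\fM$ such that
\begin{itemize}
\item $m(g\gamma)=\gamma\inv m(g)$, and
\item the $Y$-component of $m(g)$ is $g\inv y$, for some constant
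$y=\pr(m)\in Y$.
\end{itemize}
The group $G$ acts on $\cM$ by left translation, and $\pr:\cM\to Y$ is
equivariant. Its kernel $\cE$ consists of the equivariant maps $G\to\fB$. For
$e\in\cE$ the function $\|e\|$ is defined on $G/\Gamma$, and we give $\cE$
the metric $\int_{G/\Gamma}\min(1,\|e-e'\|)$.

The group $G$ acts on $\cE$ by isometries. The orbit maps are continuous:
this is clear for maps which are simple functions on the fundamental domain
$X$ of (G4), and such maps are dense. A $G$-invariant element of $\cE$ is a
constant in $\fB^\Gamma$, so it is zero.

Let $a\in A$ be nondegenerate. We call $\lambda\in k$ {\em admissible} if
$\lambda=1$ or $|\lambda|\neq1$. By (G1), all eigenvalues of elements of $A$
on $Y$ are admissible. We claim:
\begin{equation}
\label{eq:noeigen}
\text{$a$ has no eigenvector in $\cE$ with admissible eigenvalue.}
\end{equation}
Suppose that $ae=\lambda e$. If $|\lambda|\neq1$, then $\|e\|$ and
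$|\lambda|\,\|e\|$ have the same distribution, so $e=0$. If $\lambda=1$ we
use Mautner's argument. The distance from $ue$ to $e$ equals the distance
from $a^nua^{-n}e$ to $e$, so $e$ is fixed by every $u$ contracted by
$a^{\pm1}$. By (G2), $e$ is $G$-invariant, and so $e=0$.

{\bf Step 3: Lifting eigenvectors.} Let $ay=\lambda y$ with $y\in Y$ and
$|\lambda|>1$. Define $m_0\in\cM$ by $m_0(x)=(0,x\inv y)$ for $x\in X$, and
put $e=am_0-\lambda m_0\in\cE$. If $a\inv x=x'\gamma$ with $x,x'\in X$, then
$$\|e(x)\|=\|b(\gamma\inv)(\gamma\inv x'^{-1}y)\|\leq C^{1+|\gamma|}\,|x'^{-1}y|.$$
The map $x\mapsto x'$ preserves Haar measure, so $\log^+\|e\|$ is integrable
by (G4). By the Borel--Cantelli lemma, the series
$$m=m_0+\sum_{n\geq0}\lambda^{-n-1}a^ne$$
converges almost everywhere. It satisfies $am=\lambda m$ and $\pr(m)=y$.

{\bf Step 4: An invariant complement.} For nondegenerate $a$, let $\cM(a)$ be
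the span of the eigenvectors of $a$ in $\cM$ with admissible eigenvalues. If
a sum of eigenvectors with distinct eigenvalues lies in the invariant
subspace $\cE$, then so does each term. By \eqref{eq:noeigen}, $\pr$ is
therefore injective on $\cM(a)$.

The space $\cM(a)$ is invariant under the centralizer of $a$, and in
particular under $A$. So it is isomorphic to an $A$-submodule of $Y$. It is
thus spanned by eigenvectors, with admissible eigenvalues, of any other
nondegenerate $a'$. This shows that $\cM(a)\subset\cM(a')$. By symmetry,
$\cM(a)$ is a space $\cM_0$ which does not depend on $a$.

We now use the rank assumption. Every simple factor has rank at least two, so
the kernel of each root contains a nondegenerate element. That element
centralizes the corresponding root subgroup. Hence every root subgroup
preserves $\cM_0$, and by (G2) so does $G$. By Step 3 and (G6),
$\pr(\cM_0)=Y$. So $\pr$ has a $G$-equivariant linear section $s:Y\to\cM$.

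{\bf Step 5: Returning to $\Gamma$.} Define $J:G\to\Hom(Y,\fM)$ by
$J(g)y=s(gy)(g)$. Equivariance of $s$ says that, for each $h\in G$, we have
$J(hg)=J(g)$ for almost every $g$. So $J$ is almost everywhere equal to a
constant $J_0$, and $J_0$ is a section of $\fM\to Y$. The identity
$J(g\gamma)y=\gamma\inv J(g)(\gamma y)$ shows that $J_0$ is
$\Gamma$-equivariant. This proves Theorem \ref{thm:vanishing}.\qed

\section{{\bf Proof of Local Rigidity for Cocycles}}
\label{sec:local}

\subsection{\bf Arbitrary actions: proof of Theorem \ref{thm:main}}

Let $D$ act on maps $\psi:S\to L/Z$ by
$$(d\cdot\psi)(dx)=\alpha(d,x)\psi(x)\pi_0^E(d)\inv .$$
This is well defined because $Z$ commutes with $\pi_0^E(G)$. Conclusion $(1)$
holds for some $z$ exactly when $x\mapsto\phi(x)\inv Z$ is a fixed point of
this action.

Let $V$ be the sum of the non-trivial irreducible submodules of the Lie
algebra $\fl$ of $L$ under $\Ad\circ\pi_0^E$. It is a complement to the Lie
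algebra of $Z$. Let $\sigma=\Ad\circ\pi_0|_V$. We use $v\mapsto\exp(v)Z$, for
small $v\in V$, as a chart on $L/Z$. Let $\Psi(u,v)$ be the coordinate of
$u\exp(v)Z$. Since $\pi_0^K(D)\subset Z$, the action in this chart is
$$(d\cdot v)(dx)=\Psi\bigl(\alpha(d,x)\pi_0(d)\inv,\sigma(d)v(x)\bigr).$$
We compare it with the linear action $(d_*v)(dx)=\sigma(d)v(x)$, using the
supremum norm.

The map $\Psi$ is analytic near $(1,0)$, and $\Psi(1,v)=v$. So for each
compact $M\subset D$ there are $r_M,C_M>0$, independent of $S$ and $\alpha$,
with the following property. If $\varepsilon,\|v\|,\|v'\|\leq r_M$ and
$d\in M$, then $d\cdot v$ and $d\cdot v'$ lie in the chart, and
\begin{equation}
\label{eq:almostlinear}
\|d\cdot0\|\leq C_M\varepsilon,\qquad
\|d\cdot v-d\cdot v'-d_*(v-v')\|\leq C_M\varepsilon\|v-v'\|.
\end{equation}
In Steps 1--3 we take $D=\Gamma$.

{\bf Step 1: A candidate.} Take $d_j$ and $m_j$ from Lemma
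\ref{lem:contract} with $\eta=1/4$. Let $r_0=r_M$ for $M=\{d_j\}$, and put
$$Tv=\sum_jm_j(d_j\cdot v).$$
By \eqref{eq:almostlinear}, $\|T0\|=O(\varepsilon)$, and for small $\delta$
the map $T$ is a $\frac12$-contraction of the ball of radius $r_0$ into
itself. Its fixed point $v=\lim T^n0$ satisfies $\|v\|=O(\varepsilon)$.

{\bf Step 2: Uniqueness.} {\em If the $\Gamma$-orbits of $\psi$ and $\psi'$
both stay in the ball of radius $r_0$, then $\psi=\psi'$.}

To see this, let $\Delta=\sup_\gamma\|\gamma\cdot\psi-\gamma\cdot\psi'\|$.
Write $\gamma\cdot\psi=\sum m_j\,d_j\cdot(d_j\inv\gamma\cdot\psi)$, and do the
same for $\psi'$. Then \eqref{eq:almostlinear} gives $\Delta\leq\Delta/2$.

{\bf Step 3: The candidate is invariant.} We claim that $v$ is
$\Gamma$-invariant if $\delta$ is small enough, independently of $S$. If not,
there are actions on sets $S_n$ and cocycles $\alpha_n$, with
$\varepsilon_n\to0$, whose candidates $v_n$ are not invariant. For any given
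$\gamma$, the function $b_n(\gamma)=\gamma\cdot v_n-v_n$ is defined when $n$
is large. Put $t_n=\max_{q\in Q}\|b_n(q)\|>0$. By \eqref{eq:almostlinear},
for fixed $\gamma$ and $\gamma'$,
$$b_n(\gamma\gamma')=b_n(\gamma)+\gamma_*b_n(\gamma')
+O(\varepsilon_n\|b_n(\gamma')\|).$$
By induction on word length, $\|b_n(\gamma)\|\leq C_\gamma t_n$ for large
$n$. Also $\sum m_jb_n(d_j)=0$, because $Tv_n=v_n$ and $\sum m_j=1$.

Pass to a subsequence along which $|b_n(q)(x_n)|\geq t_n/2$ for a fixed
$q\in Q$ and some $x_n\in S_n$. Choose $\tau_n\in k$ with $|\tau_n|$
comparable to $t_n$. Along a further subsequence the limits
$$b(\gamma)(h)=\lim_n\tau_n\inv b_n(\gamma)(hx_n),\qquad\gamma,h\in\Gamma,$$
all exist. Then $b$ is a cocycle into
$\ell^\infty(\Gamma,V)=\ell^\infty(\Gamma)\otimes V$, with $b(q)\neq0$ and
$\sum m_jb(d_j)=0$. By Theorem \ref{thm:vanishing},
$b(\gamma)=\gamma_*u-u$ for some bounded $u$. Then $u=\sum m_j(d_j)_*u$, so
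$\|u\|\leq\|u\|/4$. Hence $u=0$ and $b=0$, a contradiction.

{\bf Step 4: The case $D=G$.} By (G5) we may take $\Gamma$ cocompact, so that
$G=M\Gamma$ with $M$ compact. Steps 1--3, applied to the restriction of
$\alpha$ to $\Gamma$, give a $\Gamma$-invariant $v$ of norm $O(\varepsilon)$.
Its $G$-orbit is $M\cdot v$. By \eqref{eq:almostlinear}, this orbit lies in
the ball of radius $r_0$ when $\delta$ is small. Step 2, applied to $v$ and
$g\cdot v$, shows that $g\cdot v=v$ for all $g\in G$.

{\bf Step 5: Conclusion.} Put $\phi=\exp(-v)$ and
$$z(d,x)=\pi_0^E(d)\inv\phi(dx)\alpha(d,x)\phi(x)\inv .$$
Invariance of $v$ says that $z$ takes values in $Z$, and it follows that $z$
is a cocycle. This gives $(1)$, $(2)$ and $(3)$. Step 2 gives $(4)$.

The map $T$ preserves measurability and continuity, and $T^n0\to v$
uniformly. So $\phi$ and $z$ are measurable, or continuous, when the data
are. In the H\"older case there are $\theta>0$ and $\kappa>1$ such that
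$T^n0$ has $\theta$-H\"older constant at most $\kappa^n$. Then
$$|v(x)-v(y)|\leq2^{1-n}r_0+\kappa^n\,\mathrm{dist}(x,y)^\theta$$
for all $n$, so $v$ is H\"older.

Finally, suppose that the hypotheses hold almost everywhere for a
quasi-invariant measure. Since $\Gamma$ is countable, we can carry out Steps
1 and 3 on a conull $\Gamma$-invariant set. Steps 2 and 4 apply unchanged to
classes of measurable maps, with the essential supremum norm.\qed

\subsection{\bf Closeness in measure: proof of Theorem \ref{thm:measure}}

Let $\alpha_n$ be cocycles, over ergodic actions on $(S_n,\mu_n)$, which
satisfy the hypothesis with $\delta=\delta_n\to0$. It suffices to prove the
conclusion for all large $n$ in some subsequence. By Theorem \ref{thm:super},
$$\alpha_n(d,x)=\chi_n(dx)\inv\pi_n(d)c_n(d,x)\chi_n(x),$$
with $c_n$ taking values in a compact group $K_n$ which centralizes
$\pi_n(G)$. Let $\rho_{n,x}=\chi_n(x)\inv\pi_n\chi_n(x)$, a homomorphism from
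$G$ to $L$. By (G1) we may assume that the $\pi_n$ are all isomorphic as
representations on $W$.

{\bf Step 1: $\rho_{n,x}\to\pi_0^E$ in measure.} Let $(\tau,W_\tau)$ be an
irreducible representation of $G$ which occurs in $\pi_n$. Put
$$H_n^\tau(x)=\Hom_G(\tau,\rho_{n,x})=\chi_n(x)\inv\Hom_G(\tau,\pi_n)
\subset\Hom(W_\tau,W),$$
and let $e$ be the dimension of this space. Let $\mathcal F$ be the compact
space of flags $E_1\subset\dots\subset E_e$ in $\Hom(W_\tau,W)$ with
$\dim E_i=i$. The group $K_n$ preserves a probability measure $\omega_n$ on
the full flags of $\Hom_G(\tau,\pi_n)$. We regard
$\omega_{n,x}=\chi_n(x)\inv\omega_n$ as a measure on $\mathcal F$. The map
$f\mapsto\alpha_n(d,x)f\tau(d)\inv$ sends $\omega_{n,x}$ to $\omega_{n,dx}$.

Now $\mu_n$ is invariant and $\alpha_n(d,\cdot)\to\pi_0(d)$ in measure. So
any weak limit of $\int\omega_{n,x}\,d\mu_n(x)$ is invariant under the
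representation $f\mapsto\pi_0(d)f\tau(d)\inv$. Apply Lemma
\ref{lem:furstenberg} to the Pl\"ucker embeddings of the $E_i$. It shows that
the limit is carried by flags which are fixed by $\pi_0^E\otimes\tau^*$. For
such a flag $G$ acts trivially on $E_e$, that is,
$E_e\subset\Hom_G(\tau,\pi_0^E)$.

Thus the multiplicity of each $\tau$ in $\pi_n$ is at most its multiplicity
in $\pi_0^E$. Both representations act on $W$, so the multiplicities are
equal. It follows that $H_n^\tau(x)\to\Hom_G(\tau,\pi_0^E)$ in measure.

Write $W=\bigoplus f_j(W_{\tau_j})$ with $f_j\in\Hom_G(\tau_j,\pi_0^E)$.
Choose $f_{j,n}(x)\in H_n^{\tau_j}(x)$ converging to $f_j$ in measure. The
linear map $u_n(x)$ of $W$ defined by $u_n(x)f_j=f_{j,n}(x)$ converges to $1$
in measure, and $u_n(x)\pi_0^E=\rho_{n,x}u_n(x)$. So there are sets $S_n'$,
with $\mu_n(S_n')\to1$, on which $\rho_{n,x}\to\pi_0^E$ uniformly in $x$ and
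uniformly on compact subsets of $G$.

{\bf Step 2: The conjugacy.} View $(g,x)\mapsto\rho_{n,x}(g)$ as a cocycle
over the trivial action of $G$ on $S_n'$, and apply Theorem \ref{thm:main}.
For each $x$, the resulting $z(\cdot,x)$ is a continuous homomorphism of $G$
close to the trivial one. By (G1) and (G2) it is trivial, as one sees from
the eigenvalues of a nondegenerate element. So we obtain measurable maps
$\phi_n:S_n'\to L$, tending uniformly to $1$, with
\begin{equation}
\label{eq:conj}
\rho_{n,x}=\phi_n(x)\inv\pi_0^E\phi_n(x).
\end{equation}
In particular $\pi_n$ is conjugate to $\pi_0^E$ in $L$. After changing
$\chi_n$ by a constant we may assume $\pi_n=\pi_0^E$. Put $\phi_n=\chi_n$
outside $S_n'$. Then \eqref{eq:conj} holds everywhere, so
$\zeta_n=\chi_n\phi_n\inv$ takes values in $Z$. Conclusion $(1)$ holds with
$$z_n(d,x)=\zeta_n(dx)\inv c_n(d,x)\zeta_n(x).$$
Since $\phi_n\to1$ in measure, $(2)$ and $(3)$ follow.

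{\bf Step 3: The compact group.} Here we repeat the ergodic case of
\cite[Theorem 5.4]{FM}, which needs only $(3)$. Let $K$ be the closure of
$\pi_0^K(D)$. Choose a compact neighborhood $B=KB$ of $K$ in $Z$ such that
$BB\inv$ lies in the $\eta$-neighborhood of $\pi_0^K(D)$. The cocycle $z_n$
and the left regular representation of $Z$ define a unitary representation of
$D$ on $L^2(S_n,L^2(Z))$. By $(3)$, the constant function with value $1_B$ is
almost invariant. By property T, for large $n$ there is an invariant $f$ with
$\|f-1_B\|<\|1_B\|/2$.

The orbits of $Z$ in $L^2(Z)$ are closed. So by ergodicity $f$ takes values
in one orbit, and this orbit contains a vector $v$ with
$\|v-1_B\|<\|1_B\|/2$. Then $z_n$ is cohomologous to a cocycle into the
stabilizer of $v$ \cite[Lemma 5.2.11]{Z}. If $gv=v$, then
$\|g1_B-1_B\|<\|1_B\|$, so $gB$ meets $B$. The stabilizer is therefore a
compact subgroup of $BB\inv$, which proves $(4)$.\qed

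\section{{\bf Factors of Rank One}}
\label{sec:rankone}

In this section we prove Theorem \ref{thm:rankone}. Let $\sigma$ be a
non-trivial irreducible representation of $G$ on $V$. We call $F:G\to V$ a
{\em quasi-solution} if $F(hg)-\sigma(h)F(g)$ is bounded for $g\in G$ and $h$
in any compact set. We call $F$ {\em trivial on $D$} if $F-\sigma(\cdot)w$ is
bounded on $D$ for some $w\in V$.

\begin{lemma}
\label{lem:quasi}
A simple group $G$ of rank one has a quasi-solution which is not trivial on
$G$.
\end{lemma}

\begin{proof}
Quasi-solutions pull back under central covers, so we may work with
convenient linear forms of $G$.

{\bf Trees and real hyperbolic spaces.} The first construction is a form of
bending. If $G$ is $p$-adic, let $\mathcal H$ be a half-tree in its
Bruhat--Tits tree, bounded by an edge. Let $V$ be the adjoint representation
and let $v\neq0$ be any vector. If $G=SO_0(n,1)$ with $n\geq2$, let
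$\mathcal H$ be a half-space in hyperbolic space. Let $V=\Ra^{n+1}$ and let
$v$ be a normal vector to the bounding hyperplane. In both cases fix a base
point $o$, and put
$$F(g)=\begin{cases}\sigma(g)v&\text{if }g\inv o\in\mathcal H,\\
0&\text{otherwise.}\end{cases}$$
Let $h$ range over a compact set. Then $F(hg)-\sigma(h)F(g)$ vanishes unless
$g\inv o$ is within a bounded distance of $\partial\mathcal H$. The
stabilizer of $v$ contains a group acting cocompactly on
$\partial\mathcal H$, so $\sigma(g)v$ is bounded for such $g$. Hence $F$ is a
quasi-solution.

Suppose that $\sigma(g)w$ is bounded on $\{g:g\inv o\in\mathcal H\}$, and let
$a\in A$ be non-trivial. For $g$ in a non-empty open set,
$g\inv a^{-n}o\in\mathcal H$ for all large $n$. For these $g$, the vector
$\sigma(g)w$ has no component in the expanding eigenspaces of $a$. By Zariski
density and irreducibility, $w=0$. The same argument applies to the
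complement of $\mathcal H$. So if $F-\sigma(\cdot)w$ were bounded, we would
have both $v-w=0$ and $w=0$.

{\bf The remaining real groups.} Let $G$ be $SU(n,1)$ or $Sp(n,1)$ with
$n\geq2$, or $F_4^{-20}$. Let $V$ be $\mathbb C^{n+1}$, $\mathbb H^{n+1}$ or
the $26$-dimensional representation, respectively. Let $G=KAN$ be an Iwasawa
decomposition, and let $\fn=\fn_1\oplus\fn_2$ and $V=\bigoplus V_j$ be the
gradings by $\fa$. We have $V_j=0$ for $j>2$.

Consider pairs of linear maps $\ell_i:\fn_i\to V_i$, for $i=1,2$, with
$$X\ell_1(X')-X'\ell_1(X)=\ell_2([X,X'])\qquad\text{for }X,X'\in\fn_1.$$
Each pair, extended by zero on $\fa$, is a Lie algebra cocycle of
$\fa\oplus\fn$. The coboundaries among these come from $V_0$. For $SU(n,1)$
and $Sp(n,1)$ put $e=2$ and $e=4$, respectively. Then $V_2=0$,
$\dim V_1=e$ and $\dim\fn_1=\dim V_0=e(n-1)$. So the pairs form a space of
dimension $e^2(n-1)>\dim V_0$. For $F_4^{-20}$ we have
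$\dim\fn_1=\dim V_1=\dim V_0=8$, $\dim\fn_2=7$ and $\dim V_2=1$. So the pairs
form a space of dimension at least $64+7-28>8$. As $AN$ is simply connected,
in every case there is a continuous cocycle $b:AN\to V$ which is not a
coboundary.

Put $F(\kappa p)=\sigma(\kappa)b(p)$ for $\kappa\in K$ and $p\in AN$. If
$h\kappa=\kappa'p'$, then
$$F(h\kappa p)-\sigma(h)F(\kappa p)=\sigma(\kappa')b(p').$$
So $F$ is a quasi-solution. If it were trivial, the affine action of $AN$
defined by $b$ would have a bounded orbit. The difference of two points of
that orbit has a bounded orbit under $\sigma(AN)$, so it lies in $V_0$ and is
fixed by $N$. But the $N$-fixed vectors form the highest weight space, so the
difference is zero. The orbit is then a fixed point, and $b$ is a coboundary,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
Pull back $\sigma$ and $F$ from the factor of rank one to $G$. We first check
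that $F$ is not trivial on any lattice $\Gamma$. Suppose that
$F'=F-\sigma(\cdot)w$ is bounded on $\Gamma$. Let $a$ be conjugate to a
nondegenerate element, and let $\xi\in V^*$ be a covector for which
$\xi\sigma(a)^{-n}$ tends to $0$ exponentially. Summing a geometric series
gives
$$|\xi F'(g)-\xi\sigma(a)^{-n}F'(a^ng)|\leq C\qquad(g\in G,\ n\geq0).$$
By recurrence in $G/\Gamma$, for almost every $g$ the sequence $F'(a^ng)$ has
a bounded subsequence. Hence $|\xi F'|\leq C$ almost everywhere. By (G6) such
covectors span $V^*$. So $F'$ is essentially bounded and, being a
quasi-solution, bounded. This contradicts Lemma \ref{lem:quasi}.

Now let $L=\Aff(V)$ and $\pi_0=\sigma$, and let $D$ act on $S=D$ by left
translation. Write $T_v$ for translation by $v$. For $t\in k^\times$, the
cocycles
$$\alpha_t(d,x)=T_{tF(dx)}\,\sigma(d)\,T_{-tF(x)}$$
converge uniformly to $\pi_0$ on $Q\times S$ as $t\to0$. The group $Z$ fixes
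$0$, which is the only fixed point of $\sigma(G)$. So if $\phi$ satisfies
$(1)$ of Theorem \ref{thm:main}, then $\psi(x)=\phi(x)\inv(0)$ is an
invariant section. This means that $tF-\psi=\sigma(\cdot)w$ on $D$, for some
$w$. If $\phi$ is bounded in $L$, then so is $\psi$, and $F$ is trivial on
$D$, a contradiction.
\end{proof}

\section{{\bf Perturbations of Affine Actions}}
\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:C0}]
We use the cocycle of Margulis and Qian \cite{MQ}, see also
\cite[Section 6.2]{FM}. Its construction needs only $C^0$ closeness. For
$q\in Q$, let $\alpha(q,x)$ be the unique element of $H$ near $\pi_0(q)$ with
$\rho'(q)x=\alpha(q,x)x$. The group $D$ is compactly presented, so it is
defined by relations of bounded length in $Q$. The product of the values of
$\alpha$ along such a relation is close to $1$ and fixes $x$. Since
$H/\Lambda$ is compact and $\Lambda$ is discrete, this product equals $1$. So
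$\alpha$ extends to a cocycle over $\rho'$, which is continuous in $x$ and
uniformly close to $\pi_0$.

Apply Theorem \ref{thm:main}, and put $f(x)=\phi(x)x$. Then
$$f(\rho'(d)x)=\phi(\rho'(d)x)\alpha(d,x)x=\pi_0^E(d)z(d,x)f(x).$$
If $Z$ is discrete, then $(3)$ forces $z=\pi_0^K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nil}]
Write the lifted action as $\gamma n=u(\gamma,n)\,\rho(\gamma)(n)$. Then
$u(\gamma,\cdot)$ is a continuous map from $N/\Lambda$ to $N$, and
$$u(\gamma\gamma',x)=u(\gamma,\gamma'x)\,\rho(\gamma)(u(\gamma',x)).$$
For continuous $\phi:N/\Lambda\to N$, the map
$$u^\phi(\gamma,x)=\phi(\gamma x)\,u(\gamma,x)\,\rho(\gamma)(\phi(x))\inv$$
satisfies the same identity.

Let $N_j$ be the lower central series, and suppose that $u$ takes values in
$N_j$. Modulo $N_{j+1}$, the map $\gamma\mapsto u(\gamma,\gamma\inv\,\cdot)$
is a cocycle into $C(N/\Lambda)\otimes(N_j/N_{j+1})$. By complete
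reducibility, $N_j/N_{j+1}$ has no bounded part. So this cocycle is a
coboundary by Theorem \ref{thm:vanishing}. Lifting a primitive to $N_j$ gives
$\phi$ such that $u^\phi$ takes values in $N_{j+1}$.

After finitely many steps we obtain $\phi$ with $u^\phi=1$. The map
$h(x)=\phi(x)x$ is then the required semiconjugacy. It is homotopic to the
identity because $N$ is contractible.
\end{proof}

\end{document}
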